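\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
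\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\title[Number Fields Admitting Abelian Varieties with Good Reduction Everywhere]{Number Fields Admitting Abelian Varieties with\\ Good Reduction Everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fontaine and Abrashkin proved that no nonzero abelian variety over $\Q$ has good reduction everywhere. In this paper, we assume Vojta's conjecture, proofs of which have recently been announced, and establish a statistical form of their theorem in every degree $n\ge3$: for each $g$, asymptotically $100\%$ of the fields of degree $n$ and squarefree discriminant admit no such variety of dimension at most $g$. The proof rests on two results:
\begin{enumerate}
\item Taken together, the fields of degree $n$ and absolute discriminant at most $x$ carry at most $x^{1/2+o(1)}$ geometrically distinct principally polarized abelian varieties of dimension $g$ with good reduction everywhere. No smaller exponent works for all $n$.
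\item Unconditionally, a nonzero abelian variety which is isogenous to all its Galois conjugates can have good reduction everywhere over $K$ only if some rational prime generates a perfect power of an ideal of $K$.
\end{enumerate}
For elliptic curves, we deduce the conjecture of Matschke and Mudigonda (2021) on quadratic fields. We also show that the cubic fields admitting an elliptic curve with good reduction everywhere have a density, which lies between $1\%$ and $5\%$, and that the quintic fields admitting one have density zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An abelian variety over a number field $K$ has \emph{good reduction everywhere} if it extends to an abelian scheme over $\cO_K$. Over $\Q$, Tate ruled out such elliptic curves, and Fontaine~\cite{fontaine} and Abrashkin~\cite{abrashkin} ruled out every positive dimension. Their method needs the root discriminant of $K$ to be small. It has been extended to a finite list of fields by Schoof~\cite{schoof} and by Brumer and Kramer~\cite{bk}. Other fields do carry examples, the best known being Tate's curve
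\begin{equation}\label{eq:tate}
y^2+xy+\Big(\frac{5+\sqrt{29}}{2}\Big)^2y=x^3
\end{equation}
over $\Q(\sqrt{29})$. Takeshi~\cite{takeshi-cub,takeshi-gen} constructed families of elliptic curves over fields of higher degree, and Demb\'el\'e and Kumar~\cite{dk} found abelian surfaces over many real quadratic fields. We ask which behavior is typical.

\begin{question}
How often does a number field of degree $n$ admit a nonzero abelian variety of dimension at most $g$ with good reduction everywhere?
\end{question}

We order fields by the absolute value of the discriminant $\Delta_K$. Earlier statistical work concerns the case $n=2$, $g=1$, with the further restriction that the $j$-invariant be rational. Using a criterion of Setzer~\cite{setzer}, Clemm and Trebat-Leder~\cite{ctl} found $\gg x/\sqrt{\log x}$ such fields with $|\Delta_K|\le x$. Matschke and Mudigonda then obtained an asymptotic.

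\begin{theorem}[Matschke and Mudigonda~\cite{mm}]\label{thm:mm}
Assume the $abc$-conjecture. The number of real (resp.\ imaginary) quadratic fields with $|\Delta_K|\le x$ which admit an elliptic curve with rational $j$-invariant and good reduction everywhere is asymptotic to a positive constant times $x/\sqrt{\log x}$.
\end{theorem}

In~\cite[\S1.3]{mm} they conjecture that the condition on $j$ can be dropped, and they ask what happens in higher degrees.

\subsection{Main results}

In place of the $abc$-conjecture we use its higher-dimensional form, Vojta's conjecture (Conjecture~\ref{conj:vojta}). Proofs of that conjecture were announced in December 2026 by Alp\"oge and a collaborator~\cite{alpoge} and by OpenAI~\cite[Thm.~A]{openai}. We have not checked those proofs, so we keep the conjecture as a hypothesis. It is the only one, and granting either announcement makes every result below unconditional.

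We call $K$ \emph{primitive} if its only subfields are $\Q$ and $K$. We say that $K$ has a \emph{multiple fiber} at a prime $p$ if $p\cO_K=\mathfrak a^e$ for some ideal $\mathfrak a$ and some $e\ge2$, that is, if the ramification indices above $p$ have a common factor. Our main theorem says that primitive fields without multiple fibers almost always behave like $\Q$.

\begin{restatable}{maintheorem}{thmmain}\label{thm:main}
Assume Vojta's conjecture, and fix $n\ge3$ and $g\ge1$. Among the primitive fields of degree $n$ with no multiple fiber and $|\Delta_K|\le x$, at most $x^{1/2+o(1)}$ admit a nonzero abelian variety of dimension at most $g$ with good reduction everywhere.

In particular, $100\%$ of the fields of degree $n$ and squarefree discriminant admit no such variety.
\end{restatable}

For $n=3,4,5$ this covers a positive proportion of all fields of degree $n$. For $n=3$ that proportion is $\zeta(3)/\zeta(2)>73\%$, whatever the value of $g$. Passing to Jacobians, we see that the same fields admit no curve of genus between $1$ and $g$ with good reduction everywhere.

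The exponent cannot be lowered uniformly in $n$: for prime $n\ge7$ there are $\gg x^{1/2-2/(n-1)}$ exceptions already when $g=1$ (Proposition~\ref{prop:sharp}). The bound on the dimension is also necessary, as we explain in Section~\ref{subsec:sharp}.

The first ingredient is a bound in Shafarevich's finiteness problem as the field varies.

\begin{restatable}{maintheorem}{thmcount}\label{thm:count}
Assume Vojta's conjecture, and fix $n$, $g$ and a finite set $S$ of rational primes. Up to isomorphism, at most $x^{1/2+o(1)}$ principally polarized abelian varieties of dimension $g$ over $\Qbar$ have a model with good reduction outside $S$ over some field of degree $n$ with $|\Delta_K|\le x$.
\end{restatable}

There are far more than $x^{1/2+o(1)}$ fields, so most primitive fields can only carry varieties whose moduli are rational. The second ingredient controls these. It extends the theorem of Fontaine and Abrashkin, which is the case of models over $\Q$, and it is unconditional.

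\begin{restatable}{maintheorem}{thmvirtual}\label{thm:virtual}
Let $B$ be a nonzero abelian variety over $\Qbar$ which is isogenous to each of its Galois conjugates. There is a prime $p$, depending only on $B$, such that every number field over which $B$ has a model with good reduction everywhere has a multiple fiber at $p$.
\end{restatable}

For elliptic curves we can also treat fields which do have multiple fibers.

\begin{restatable}{maintheorem}{thmelliptic}\label{thm:elliptic}
Assume Vojta's conjecture. Let $\mathcal F_n$ be the set of fields of degree $n$ which admit an elliptic curve with good reduction everywhere.
\begin{enumerate}[(i)]
\item At most $x^{1/2+o(1)}$ quadratic fields with $|\Delta_K|\le x$ admit such a curve with $j\notin\Q$. Hence Theorem~\ref{thm:mm} holds, with the same constants, without the condition on $j$.
\item The set $\mathcal F_3$ has a density $c_3$ among cubic fields. It is given by~\eqref{eq:c3}, and $0.01<c_3<0.05$.
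\item Both $\mathcal F_4$ and its complement have positive lower density among quartic fields.
\item If $n>1$ is prime to $6$, at most $x^{1/2+o(1)}$ primitive fields in $\mathcal F_n$ have $|\Delta_K|\le x$. They make up $0\%$ of the primitive fields of degree $n$.
\end{enumerate}
\end{restatable}

Part (i) is the conjecture of Matschke and Mudigonda. Among the degrees $2,3,4,5$, we see that a positive proportion of fields admit such a curve exactly in degrees $3$ and $4$. For curves with rational $j$-invariant, part (ii) is unconditional (Proposition~\ref{prop:cubic}).

Finally, the density zero phenomenon for quadratic fields is special to dimension one.

\begin{restatable}{maintheorem}{thmquad}\label{thm:quad}
Assume Vojta's conjecture, and fix $g\ge2$. The quadratic fields which admit a nonzero abelian variety of dimension at most $g$ with good reduction everywhere have lower density at least $1/30$ and upper density less than $1$. At most $x^{1/2+o(1)}$ of them have $|\Delta_K|$ prime and at most $x$.
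\end{restatable}

\subsection{Techniques and an overview of the proofs}

Let $A$ be a principally polarized abelian variety over $K$ with good reduction everywhere. Adding a level structure and listing the $n$ conjugates, we get an integral point $P$ on a fixed variety $V$, all of whose subvarieties are of log general type. The image of $P$ in a finite quotient of $V$ is rational, and $\Q(P)$ has root discriminant $\ll|\Delta_K|^{1/2}$. Theorem~\ref{thm:count} thus reduces to showing that at most $R^{1+o(1)}$ such points have root discriminant at most $R$.

Vojta's conjecture on $V$ bounds the heights of these points, but this gives only $R^{O(1)}$. To get the right exponent we show that too many points would force a coincidence on a large power $V^m$. The difficulty is that the inequality has an exceptional set, which could contain every coincidence that the box principle produces. We get around this in three steps.
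\begin{enumerate}[(a)]
\item Given $N$ points, we map their rational coordinates to a torus $(\RR/\Z)^k$ by a random linear map, with $k$ much larger than $\dim V$. Some box of side roughly $N^{-1/k}$ then holds many well-separated images.
\item Each point in the box comes with $k$ integers, each approximating a rational function of the point to within roughly $N^{-1/k}$. Because the images are well separated, the errors satisfy no algebraic relation. A dimension count shows that nearly all of the integers are algebraically independent of the points.
\item We apply Vojta's inequality on the Zariski closure of the resulting $m$-tuples, whatever that closure is. Each independent integer gains $k^{-1}\log N$ and each point costs $\log R$. The coefficients of the linear map are paid for only once. Letting $m$ and $k$ grow gives $N\le R^{1+o(1)}$.
\end{enumerate}

Applying a Diophantine conjecture to high powers of a family goes back to Caporaso, Harris and Mazur~\cite{chm}. Abramovich and V\'arilly-Alvarado~\cite{ava} combined Vojta's conjecture with Zuo's theorem on moduli spaces of abelian varieties, and our preliminary height bound follows that pattern. McKinnon~\cite{mckinnon} counted points on K3 surfaces by deriving a repulsion principle from Vojta's conjecture, and the recent preprint~\cite{conductor} counts elliptic curves over $\Q$ by conductor using a spacing estimate derived from the same conjecture. Our bound is in the spirit of the conjectures of Ellenberg, Satriano and Zureick-Brown~\cite{eszb}.

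For Theorem~\ref{thm:virtual} we adapt Ribet's construction~\cite{ribet} of an abelian variety over $\Q$ from a $\Q$-curve. It involves a choice of splitting of a cocycle, which can be adjusted on inertia groups as in Tate's theory of liftings~\cite[\S6]{serre-wt1}. We show that in the absence of multiple fibers the construction can be carried out with no ramification at all. This contradicts the theorem of Fontaine and Abrashkin.

\subsection{Future work}

Our bounds are not uniform in $g$. We therefore cannot decide whether infinitely many fields admit no nonzero abelian scheme of any dimension. Complex cubic fields of squarefree discriminant are natural candidates. We also do not know whether the sets in Theorems~\ref{thm:elliptic}(iii) and~\ref{thm:quad} have densities. In even degree, the existence of a twist with good reduction everywhere involves the ray class groups of $K$ as well as its completions.

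\subsection{Organization}

Section~\ref{sec:prelim} collects notation and results from the literature. We prove Theorem~\ref{thm:count} in Section~\ref{sec:count} and Theorem~\ref{thm:virtual} in Section~\ref{sec:virtual}, and these two sections are independent. In Section~\ref{sec:main} we deduce Theorems~\ref{thm:main} and~\ref{thm:quad}. Section~\ref{sec:elliptic} treats elliptic curves.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Number fields are subfields of $\Qbar$ and are counted up to isomorphism. The root discriminant of $K$ is $\rd(K):=|\Delta_K|^{1/[K:\Q]}$. It satisfies $\rd(K)\le\rd(KL)\le\rd(K)\rd(L)$. For an algebraic point $P$ we put $\deg P:=[\Q(P):\Q]$ and $\rd(P):=\rd(\Q(P))$.

Heights are absolute and logarithmic. On a quasi-projective variety, $h$ denotes the height in some fixed projective embedding. A rational map $\phi$ satisfies $h(\phi(P))\ll h(P)+1$ on its domain of definition.

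We write $G_K$ for the absolute Galois group of $K$, and $I_w\subset G_\Q$ for the inertia group of a finite place $w$ of $\Qbar$. The index $[I_w:I_w\cap G_K]$ is the ramification index of the prime of $K$ below $w$. Let $w\mid p$ and $\ell\ne p$. By the criterion of N\'eron, Ogg and Shafarevich~\cite{serre-tate}, an abelian variety $A/K$ has good reduction at that prime if and only if $I_w\cap G_K$ acts trivially on the rational Tate module $V_\ell A$.

\subsection{Vojta's conjecture}

A \emph{pair} $(W,D)$ consists of a smooth projective integral scheme $W$ over $\Q$ and a reduced divisor $D$ with simple normal crossings. Thus $W$ is geometrically integral over its field of constants, which is a number field.

Fix a projective model of $W$ over $\Z$. For an effective divisor $D$ and an algebraic point $P\notin D$, let $n_{\mathfrak p}$ be the intersection multiplicity of $P$ with $D$ at a prime $\mathfrak p$ of $\Q(P)$, and put
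\[
N(D,P):=\frac1{\deg P}\sum_{\mathfrak p}n_{\mathfrak p}\log \mathrm N\mathfrak p,\qquad
N^{(1)}(D,P):=\frac1{\deg P}\sum_{\mathfrak p}\min(1,n_{\mathfrak p})\log \mathrm N\mathfrak p .
\]
Up to $O(1)$, neither depends on the model, and $N^{(1)}$ depends only on the support of $D$.

\begin{conjecture}[{Vojta~\cite[Conj.~2.3]{vojta}}]\label{conj:vojta}
Let $(W,D)$ be a pair, $r\ge1$ and $\eps>0$. Outside a proper closed subset of $W$, all points with $\deg P\le r$ satisfy
\[
h_{K_W+D}(P)\le N^{(1)}(D,P)+\log\rd(P)+\eps h(P)+O(1).
\]
\end{conjecture}

The $abc$-conjecture is the case $W=\PP^1$, $D=\{0,1,\infty\}$, $r=1$.

\subsection{Period varieties}

\begin{definition}
A \emph{period variety} is a smooth quasi-projective scheme $V$ over $\Q$ such that $V(\CC)$ carries a polarized complex variation of Hodge structure whose period map has discrete fibers.
\end{definition}

Products of period varieties are period varieties. So is $U:=\PP^1\smallsetminus\{0,1,\infty\}$, by means of the Legendre family.

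\begin{theorem}[Zuo~\cite{zuo}, Brunebarbe and Cadorel~\cite{bc}]\label{thm:zuo}
Let $W$ be a smooth complex projective variety and $D$ a normal crossings divisor. If $W\smallsetminus D$ carries a polarized complex variation of Hodge structure with generically immersive period map, then $K_W+D$ is big.
\end{theorem}

We always equip $V$ with a separated model of finite type over $\Z[1/S]$, for some finite set of primes $S$. For $P\in V(\Qbar)$, let $\Sigma(P)$ be the set of primes $p\notin S$ such that $P$ fails to be integral at some place above $p$. We call $P$ \emph{integral} if $\Sigma(P)$ is empty.

\begin{lemma}\label{lem:model}
Let $Z$ be an integral closed subscheme of a period variety $V$. There are a pair $(W,D)$ birational to $Z$ and a constant $c>0$ such that, on a common dense open subset of $W$ and $Z$,
\[
h_{K_W+D}(P)\ge c\,h(P)-O(1)\quad\text{and}\quad N^{(1)}(D,P)\le\sum_{p\in\Sigma(P)}\log p+O(1).
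\]
\end{lemma}

\begin{proof}
By resolution of singularities there is a pair with a proper birational morphism $W\smallsetminus D\to Z$. Theorem~\ref{thm:zuo} shows that $K_W+D$ is big, which gives the first inequality. After inverting finitely many primes, $W\smallsetminus D\to V$ extends to a proper morphism of models. The second inequality follows from the valuative criterion.
\end{proof}

\begin{lemma}\label{lem:height}
Assume Vojta's conjecture. The integral points of degree at most $r$ on a period variety satisfy $h(P)\ll_r\log\rd(P)+1$.
\end{lemma}

\begin{proof}
For any $Z$ as in Lemma~\ref{lem:model}, Conjecture~\ref{conj:vojta} with small $\eps$ gives the bound on a dense open subset of $Z$. We conclude by Noetherian induction.
\end{proof}

\subsection{Moduli of abelian varieties}\label{subsec:moduli}

Principally polarized abelian varieties of dimension $g$ with a basis of the $3$-torsion have a quasi-projective fine moduli scheme over $\Z[1/3]$~\cite[Ch.~7]{git}. Its generic fiber $M_g$ is a period variety, since $M_g(\CC)$ is a finite union of free quotients of the Siegel upper half space. Forgetting the basis, and embedding the coarse moduli space in projective space, gives a morphism $\phi_g\colon M_g\to\PP^a$ over $\Q$ with finite fibers.

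A principally polarized $A/K$ has a \emph{moduli point} $[A]\in\PP^a(K)$, which determines it over $\Qbar$. If $[A]$ is rational, then $A_{\Qbar}$ is isomorphic to all its conjugates. Suppose that $A$ has good reduction outside $S$, where $3\in S$. Then $K(A[3])/K$ has degree $O_g(1)$ and is unramified outside $S$. Every point of $\phi_g^{-1}([A])$ is defined over $K(A[3])$ and is integral over $\Z[1/S]$.

For an arbitrary abelian variety $A/K$ we put $A^*:=(A\times A^\vee)^4$. It has the same primes of bad reduction as $A$. By Zarhin's trick~\cite{zarhin} it has a principal polarization over $K$, and we fix one.

\subsection{Some facts about number fields}

\begin{theorem}\label{thm:fields}
Order number fields by $|\Delta_K|$.
\begin{enumerate}[(i)]
\item \emph{(Bhargava, Shankar and Wang~\cite[Cor.~1.3 and its proof]{bsw}.)} For $n\ge2$ there are $\gg x^{1/2+1/n}$ fields of degree $n$ with $\Delta_K$ squarefree and $|\Delta_K|\le x$.
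\item \emph{(Davenport and Heilbronn~\cite{dh}; see~\cite{bst}.)} There are $\asymp x$ cubic fields with $|\Delta_K|\le x$, of which $O(x/p^2)$ are totally ramified at $p$, uniformly in $p$. For $p$ in any finite set, the algebras $K\otimes\Q_p$ are asymptotically independent. The limiting probability $\mu_p(F)$ of a cubic \'etale algebra $F$ is proportional to $|\operatorname{disc}F|_p/\#\Aut F$, and total ramification has probability $1/(p^2+p+1)$.
\item \emph{(Bhargava~\cite{bhargava4,bhargava5,bhargava-sieve}.)} For $n=4,5$ there are $\asymp x$ fields of degree $n$ with $|\Delta_K|\le x$. A positive proportion have squarefree discriminant, and a positive proportion are totally ramified at any given prime.
\end{enumerate}
\end{theorem}

A field of prime degree has a multiple fiber at $p$ exactly when it is totally ramified at $p$. By (ii), the cubic fields with no multiple fiber therefore have density $\prod_p\big(1-\frac1{p^2+p+1}\big)=\zeta(3)/\zeta(2)$.

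\begin{lemma}\label{lem:rd}
Let $L/K$ be unramified outside $S$, with $[L:\Q]\le r$. The Galois closure $\widetilde L$ of $L$ over $\Q$ satisfies $\rd(\widetilde L)\ll_{r,S}|\Delta_K|^{1/2}$.
\end{lemma}

\begin{proof}
The primes in $S$ and the primes up to $r$ contribute a bounded factor. Any other prime $p$ is at most tamely ramified in $\widetilde L$ and contributes $p^{1-1/e}$, where $e$ is the least common multiple of the ramification indices of $K$ above $p$. If $v_p(\Delta_K)=0$ then $e=1$, and if $v_p(\Delta_K)=1$ then $e=2$. Hence $1-1/e\le v_p(\Delta_K)/2$ in all cases.
\end{proof}

\begin{lemma}\label{lem:char}
For each prime $p$ choose a place $w\mid p$ and a continuous character $\chi_p$ of $I_w$ of finite order, invariant under conjugation by the decomposition group. Suppose that almost all $\chi_p$ are trivial. Then some character of $G_\Q$ of finite order restricts to every $\chi_p$. It can be chosen with values in $\{\pm1\}$ if all the $\chi_p$ have values there.
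\end{lemma}

\begin{proof}
The decomposition group is $I_w\rtimes\widehat\Z$, so $\chi_p$ extends to it. By the local Kronecker--Weber theorem, $\chi_p$ is the restriction of a Dirichlet character of $p$-power conductor and of the same order. Take the product of these characters.
\end{proof}

\section{Counting Points by Discriminant: Proving Theorem~\ref{thm:count}}\label{sec:count}

We will deduce Theorem~\ref{thm:count} from a statement about arbitrary period varieties.

\begin{theorem}\label{thm:period}
Assume Vojta's conjecture. Let $V$ be a period variety, let $\phi\colon V\to\PP^a$ be a morphism over $\Q$ with finite fibers, and let $r\ge1$. The number of integral points $P\in V(\Qbar)$ with
\[
\deg P\le r,\qquad \phi(P)\in\PP^a(\Q),\qquad \rd(P)\le R
\]
is at most $R^{1+o(1)}$ as $R\to\infty$.
\end{theorem}

\subsection{Approximating rational functions by integers}

We first put Vojta's inequality in the form that we need.

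\begin{proposition}\label{prop:approx}
Assume Vojta's conjecture. Let $(W,D)$ be a pair, let $u_1,\dots,u_q$ be rational functions on $W$, and let $r\ge1$ and $\eps>0$. Consider the points $(P,z)\in W(\Qbar)\times\Z^q$ such that $\deg P\le r$ and all $u_i(P)$ are rational. Outside a proper closed subset of $W\times\Aff^q$, they satisfy
\[
h_{K_W+D}(P)+\sum_{i=1}^q\log\frac1{|u_i(P)-z_i|}\le N^{(1)}(D,P)+\log\rd(P)+\eps\big(h(P)+h(z)\big)+O(1).
\]
\end{proposition}

\begin{proof}
Let $X_0:=W\times(\PP^1)^q$. Let $D_0$ be the union of $D\times(\PP^1)^q$ with the divisors $z_i=0$ and $z_i=\infty$. Put $y_i:=u_i-z_i$, so that $\tau\colon(P,z)\mapsto(P,y)$ is a birational involution of $X_0$ over $W$. Choose a smooth projective $X$ with birational morphisms $\pi_0,\pi_1\colon X\to X_0$ such that $\pi_1=\tau\circ\pi_0$ and such that
\[
\Theta:=\pi_0^{-1}(D_0)\cup\pi_1^{-1}(D_0)
\]
has simple normal crossings. Write $\Theta=\Theta_0+\Theta_1$, where $\Theta_0$ is the reduced divisor $\pi_0^{-1}(D_0)$. Let $\rho\colon X\to W$ be the projection, and put $\mathcal L:=\omega_X(\Theta)\otimes\rho^*(\omega_W(D))^{-1}$.

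Logarithmic forms pull back to logarithmic forms. Using $\pi_0$ and $\pi_1$ respectively, we see that
\[
s_0\colon\theta\mapsto\rho^*\theta\wedge\bigwedge_i\frac{dz_i}{z_i}\qquad\text{and}\qquad
s_1\colon\theta\mapsto\rho^*\theta\wedge\bigwedge_i\frac{dy_i}{y_i},
\]
for local sections $\theta$ of $\omega_W(D)$, define nonzero global sections of $\mathcal L$. The first takes values in $\omega_X(\Theta_0)$, so $\operatorname{div}(s_0)\ge\Theta_1$. Since $\theta\wedge du_i=0$, we also have $s_0=\pm s_1\prod_i y_i/z_i$.

Outside a proper closed subset, $(P,z)$ lifts to a point $P'\in X$ which has residue field $\Q(P)$ and avoids $\Theta$ and $\operatorname{div}(s_0)$. We compute $h_{\mathcal L}(P')$ using the section $s_0$. The finite places contribute at least $N(\Theta_1,P')-O(1)$. The norm of $s_1$ is bounded on $X(\CC)$, and the numbers $y_i,z_i$ are rational, so $\|s_0(P')\|\ll\prod_i|y_i/z_i|$ at every archimedean place. Therefore
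\begin{equation}\label{eq:approx1}
h_{\mathcal L}(P')\ge N(\Theta_1,P')+\sum_i\log|z_i|+\sum_i\log\frac1{|y_i|}-O(1).
\end{equation}
On the other hand, Conjecture~\ref{conj:vojta} for $(X,\Theta)$ gives, for any $\eps'>0$ and outside a proper closed subset,
\begin{equation}\label{eq:approx2}
h_{K_W+D}(P)+h_{\mathcal L}(P')\le N^{(1)}(\Theta_0,P')+N(\Theta_1,P')+\log\rd(P)+\eps'h(P')+O(1).
\end{equation}
An integer never reduces to $\infty$, and it reduces to $0$ only at its prime divisors. Hence
\[
N^{(1)}(\Theta_0,P')\le N^{(1)}(D,P)+\sum_i\log|z_i|+O(1).
\]
Substitute this and~\eqref{eq:approx1} into~\eqref{eq:approx2}. Since $h(P')\ll h(P)+h(z)+1$, the result follows on taking $\eps'$ small.
\end{proof}

\subsection{A box principle}

The next lemma finds many points in a small box and keeps them apart from each other.

\begin{lemma}\label{lem:box}
Let $H\ge2$ and $k\ge1$ be integers. Let $T\subset\Q^a$ be a nonempty set of points whose coordinates have numerator and denominator at most $H$ in absolute value. Put $M:=\lceil16|T|^{1/k}\rceil$, and let $\Lambda\le M$ be a positive integer. There is an affine map
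\[
\lambda\colon\Q^a\to\Q^k,\qquad \lambda(t)_j=\frac1Q\Big(\sum_{i=1}^a a_{ji}t_i-c_j\Big),
\]
where $Q>0$ and $a_{ji},c_j\ge0$ are integers of size $H^{O_a(1)}$, such that the set
\[
Y:=\{\lambda(t)-z\colon t\in T,\ z\in\Z^k\}\cap[0,\Lambda/M)^k
\]
meets $\gg_k\Lambda^k$ of the $\Lambda^k$ half-open cubes of side $1/M$ which tile $[0,\Lambda/M)^k$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a random $k\times a$ matrix with independent entries, uniform in $[0,H^2]$. Distinct points $t,t'\in T$ differ by at least $H^{-2}$ in some coordinate. If we condition on the other columns of $\alpha$, the entries of $\alpha(t-t')$ are independent, and each is uniform in an interval of length at least $1$. So the probability that they all lie within $2/M$ of an integer is at most $(8/M)^k\le1/(2|T|)$. It follows that, for some $\alpha$, there is a subset $T'\subset T$ with $|T'|\ge|T|/2$ whose images in $(\RR/\Z)^k$ are at mutual distance more than $2/M$ in the maximum norm.

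Put $Q:=2aHM$ and round the entries of $\alpha$ down to multiples of $1/Q$. This moves each $\alpha t$ by at most $1/(2M)$. The images of $T'$ now lie in distinct cubes of the grid of side $1/M$.

The torus is covered by at most $(2M/\Lambda)^k$ blocks $c+[0,\Lambda/M)^k$ with $c\in M^{-1}\Z^k\cap[0,1)^k$. As $M\le17|T|^{1/k}$, one block contains at least $\frac12 34^{-k}\Lambda^k$ of the images. Take $\lambda(t):=\alpha t-c$. The bound on the coefficients holds because $|T|\le(3H^2)^a$.
\end{proof}

The real zero set of a nonzero polynomial of degree at most $\delta$ in $k$ variables meets only $O_{k,\delta}(\Lambda^{k-1})$ cubes of such a tiling. This follows, after rescaling, from Wongkew's bound~\cite{wongkew}: inside a ball of radius $O_k(\Lambda)$, the points within $\sqrt k$ of the zero set have volume $O_{k,\delta}(\Lambda^{k-1})$. So once $\Lambda$ is large in terms of $k$ and $\delta$, no such polynomial vanishes on $Y$. Specializing one group of $k$ variables at a time, we conclude that for such $\Lambda$ and every $m$,
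\begin{equation}\label{eq:dense}
\text{no nonzero polynomial of degree at most $\delta$ in $mk$ variables vanishes on $Y^m$.}
\end{equation}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Suppose that for some $\eta>0$ there are at least $R^{1+\eta}$ points for arbitrarily large $R$. The fibers of $\phi$ have bounded size. So there is a standard affine chart $\Aff^a\subset\PP^a$ such that, for arbitrarily large $R$, the images of our points in this chart form a set $T\subset\Q^a$ with $|T|\gg R^{1+\eta}$. By Lemma~\ref{lem:height}, $T$ satisfies the hypothesis of Lemma~\ref{lem:box} with $H=R^{O(1)}$.

Fix positive integers $k$ and $m$, to be chosen at the end. Apply Lemma~\ref{lem:box} with $\Lambda:=\lceil\log R\rceil$, so that
\begin{equation}\label{eq:side}
\log(M/\Lambda)\ge\frac{1+\eta-o(1)}{k}\log R.
\end{equation}
Add $2$ to each of the $s:=1+k(a+1)$ integers $Q,a_{ji},c_j$, and regard the result as a point $b\in U^s(\Q)$. We write $\lambda_b$ for $\lambda$; its coefficients are rational functions of $b$. The point $b$ is integral at all primes not dividing $\prod_i b_i(b_i-1)$. Hence, for large $R$,
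\begin{equation}\label{eq:cost}
\sum_{p\in\Sigma(b)}\log p\le C_k\log R,
\end{equation}
where $C_k$ does not depend on $m$.

\emph{Step 1: a generic sequence.} Each element of $Y^m$ is the value of the rational map
\[
y(\xi):=\big(\lambda_b(\phi(P_i))-z_i\big)_{1\le i\le m}
\]
at a point $\xi=(b;P_1,\dots,P_m;z_1,\dots,z_m)$ of $U^s\times V^m\times\Aff^{mk}$, where the $P_i$ are among the points being counted and $z_i\in\Z^k$. Enumerate the nonzero polynomials over $\Q$ in $mk$ variables as $F_1,F_2,\dots$. By~\eqref{eq:dense}, we can choose $R_\nu\to\infty$ and corresponding points $\xi_\nu$ such that $F_1\cdots F_\nu$ does not vanish at $y(\xi_\nu)$.

Let $Z$ be minimal among the closed subsets of the $\Q$-scheme $U^s\times V^m\times\Aff^{mk}$ which contain $\xi_\nu$ for infinitely many $\nu$, and discard the other indices. Then $Z$ is irreducible, and each proper closed subset of $Z$ contains $\xi_\nu$ for only finitely many $\nu$. The map $y$ is defined at every $\xi_\nu$, and by our choice it is dominant on $Z$. Therefore $\dim Z\ge mk$.

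\emph{Step 2: independent integers.} Let $Z_0$ be the closure of the image of $Z$ in the period variety $U^s\times V^m$. The function field of $Z$ is generated over that of $Z_0$ by the coordinates $z_{ij}$. Choose among them a transcendence basis, indexed by a set $J$ of pairs $(i,j)$. Then
\begin{equation}\label{eq:free}
|J|=\dim Z-\dim Z_0\ge m(k-\dim V)-s.
\end{equation}
The projection $Z\to Z_0\times\Aff^J$ is dominant. So the images of the $\xi_\nu$ eventually avoid any given proper closed subset of $Z_0\times\Aff^J$.

\emph{Step 3: the inequality.} Let $(W,D)$ be the pair attached to $Z_0$ by Lemma~\ref{lem:model}. For $(i,j)\in J$, let $u_{ij}$ be the rational function $\lambda_b(\phi(P_i))_j$ on $W$. For large $\nu$, Proposition~\ref{prop:approx} applies to the point $P=(b;P_1,\dots,P_m)$ and the integers $z_{ij}$ coming from $\xi_\nu$. Writing $R=R_\nu$, we have:
\begin{itemize}
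\item $\deg P\le r^m$ and $\rd(P)\le R^m$;
\item $u_{ij}(P)\in\Q$ and $|u_{ij}(P)-z_{ij}|\le\Lambda/M$;
\item $h_{K_W+D}(P)\ge-O(1)$ and $N^{(1)}(D,P)\le C_k\log R+O(1)$, by Lemma~\ref{lem:model} and~\eqref{eq:cost};
\item $h(P)+h(z)\ll\log R$, so that for small enough $\eps$ the $\eps$-term is at most $\log R$.
\end{itemize}
Here the implicit constants do not depend on $\nu$. The proposition gives
\[
|J|\log(M/\Lambda)\le(m+C_k+1)\log R+O(1).
\]
Insert~\eqref{eq:side} and~\eqref{eq:free}, divide by $m\log R$, and let $\nu\to\infty$. We obtain
\[
(1+\eta)\Big(1-\frac{\dim V}{k}-\frac{s}{mk}\Big)\le1+\frac{C_k+1}{m}.
\]
This is false if $k$ is large in terms of $\eta$ and $\dim V$, and $m$ is then sufficiently large.
\end{proof}

We now recall the theorem that we are after.

\thmcount*

\begin{proof}
We may assume that $3\in S$. Let $A/K$ be such a model, and choose $P_0\in\phi_g^{-1}([A])$. Extend the $n$ embeddings of $K$ to elements $\sigma_1=1,\sigma_2,\dots,\sigma_n$ of $G_\Q$, and put
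\[
P:=(\sigma_1P_0,\dots,\sigma_nP_0)\in M_g^n(\Qbar).
\]
This point is integral and determines $[A]$. It is defined over the Galois closure of $K(A[3])$, so it has bounded degree, and $\rd(P)\ll x^{1/2}$ by Lemma~\ref{lem:rd}. Let $\phi$ be the natural map $M_g^n\to\operatorname{Sym}^n\PP^a$, followed by a projective embedding. It has finite fibers, and $\phi(P)$ is rational because $[A]$ is defined over $K$. Now apply Theorem~\ref{thm:period}.
\end{proof}

\section{Descent to $\Q$: Proving Theorem~\ref{thm:virtual}}\label{sec:virtual}

Nothing in this section depends on Vojta's conjecture.

\thmvirtual*

Put $\mathcal R:=\End(B)\otimes\Q$, and let $\mathcal Z$ be its center. Let $\mathcal G$ be the group of pairs $(\sigma,\mu)$, where $\sigma\in G_\Q$ and $\mu\colon{}^\sigma\!B\to B$ is a quasi-isogeny, with product $(\sigma,\mu)(\tau,\mu')=(\sigma\tau,\mu\circ{}^\sigma\!\mu')$. By hypothesis there is an exact sequence
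\[
1\to\mathcal R^\times\to\mathcal G\to G_\Q\to1.
\]
The group $\mathcal G$ acts on $V_\ell B$ by $v\mapsto\mu(\sigma v)$, and on $\mathcal R$ by $\psi\mapsto\mu\circ{}^\sigma\psi\circ\mu^{-1}$. The second action is conjugation inside $\End(V_\ell B)$, into which $\mathcal R$ injects. A model of $B$ over $K$ gives a splitting $s\colon G_K\to\mathcal G$, through which $G_K$ acts on $V_\ell B$ in the usual way.

\begin{definition}
For a place $w\mid p$, let $\mathcal J_w$ be the group of elements of $\mathcal G$ which lie over $I_w$ and act trivially on $V_\ell B$ for all $\ell\ne p$. Let $e_p(B)$ be the index of its image in $I_w$.
\end{definition}

Since $\mathcal J_w\cap\mathcal R^\times$ is trivial, $\mathcal J_w$ injects into $I_w$. If $\gamma\in\mathcal G$ lies over $\sigma$, then $\gamma\mathcal J_w\gamma^{-1}=\mathcal J_{\sigma w}$. So $e_p(B)$ does not depend on the choice of $w$.

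\begin{lemma}\label{lem:ep}
If $B$ has a model over $K$ with good reduction everywhere, then $s(I_w\cap G_K)\subset\mathcal J_w$ for all $w$, and $e_p(B)$ divides every ramification index of $K$ above $p$.
\end{lemma}

\begin{proof}
The inclusion is the criterion of N\'eron, Ogg and Shafarevich. It shows that $e_p(B)$ divides $[I_w:I_w\cap G_K]$ for every $w\mid p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
We may assume that $B$ has a model with good reduction everywhere over some field $K$, and we fix one. By Lemma~\ref{lem:ep}, it is enough to find a prime with $e_p(B)>1$. Suppose that there is none, so that $\mathcal J_w\to I_w$ is an isomorphism for every $w$.

Let $L\supset K$ be a finite Galois extension of $\Q$ over which all homomorphisms between conjugates of the model are defined. Then $s(G_L)$ is normal in $\mathcal G$ and acts trivially on $\mathcal R$. We are free to enlarge $L$.

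\emph{Step 1: a central extension.} The action of $\mathcal G$ on $\mathcal Z$ factors through $\operatorname{Gal}(L/\Q)$. Each $\mathcal J_w$ acts trivially on $\mathcal R$, so every inertia group acts trivially on $\mathcal Z$. By Minkowski's theorem, the whole action on $\mathcal Z$ is trivial. By the Skolem--Noether theorem, applied in each simple factor, $\mathcal G$ acts on $\mathcal R$ by inner automorphisms. The kernel $\mathcal C$ of its action on $\mathcal R$ is therefore a central extension
\[
1\to\mathcal Z^\times\to\mathcal C\to G_\Q\to1.
\]
It contains $s(G_L)$ and all the $\mathcal J_w$.

\emph{Step 2: a splitting.} Choose a ring homomorphism $\iota\colon\mathcal Z\to\Qbar$. The extension $\mathcal C$ is inflated from $\operatorname{Gal}(L/\Q)$, so it is defined by a locally constant cocycle. A theorem of Tate states that $H^2(G_\Q,\Qbar^\times)=0$ when $\Qbar^\times$ is discrete with trivial action (see~\cite[\S6]{serre-wt1} or~\cite[\S6]{ribet}). Hence, after enlarging $L$, there is a homomorphism $\alpha\colon\mathcal C\to\Qbar^\times$ which agrees with $\iota$ on $\mathcal Z^\times$ and is trivial on $s(G_L)$.

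\emph{Step 3: removing ramification.} Restricting $\alpha$ to $\mathcal J_w\cong I_w$ gives a character of $I_w$. By Lemma~\ref{lem:ep} it is trivial on $I_w\cap G_L$. So it is continuous of finite order, and it is trivial when $p$ is unramified in $L$. It is also invariant under the decomposition group, because lifts of that group to $\mathcal C$ normalize $\mathcal J_w$ and $\alpha$ is a class function. By Lemma~\ref{lem:char}, we may divide $\alpha$ by a character of $G_\Q$, and enlarge $L$ again, so that $\alpha$ is trivial on $\mathcal J_w$ for one place $w$ above each prime. By conjugation, it is then trivial on every $\mathcal J_w$.

\emph{Step 4: descent.} The group $\mathcal Z^\times s(G_L)$ has finite index in $\mathcal C$, so $\iota(\mathcal Z)$ and the values of $\alpha$ lie in a number field $F$. We work with abelian varieties over $L$ up to isogeny. The algebra $\mathcal Z\otimes_\Q F$ acts on $B\otimes_\Q F\cong B^{[F:\Q]}$. Let $B':=B\otimes_{\mathcal Z}F$ be the factor on which $\mathcal Z$ acts through $\iota$. It is nonzero because $\mathcal Z$ acts faithfully on $B$.

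For $\gamma=(\sigma,\mu)\in\mathcal C$, the map $\mu\otimes\alpha(\gamma)^{-1}$ restricts to a quasi-isogeny $\mu_\sigma\colon{}^\sigma\!B'\to B'$. This is the identity when $\gamma$ lies in $\mathcal Z^\times$ or in $s(G_L)$. So $\mu_\sigma$ depends only on the image of $\gamma$ in $\operatorname{Gal}(L/\Q)$, and $\mu_{\sigma\tau}=\mu_\sigma\circ{}^\sigma\!\mu_\tau$. Consider
\[
\beta:=(\mu_\sigma^{-1})_\sigma\colon B'\longrightarrow\prod_{\sigma\in\operatorname{Gal}(L/\Q)}{}^\sigma\!B'=(\Res_{L/\Q}B')_L.
\]
The cocycle relation gives $\tau(\beta(v))=\beta(\mu_\tau(\tau v))$ for $\tau\in G_\Q$ and $v\in V_\ell B'$. Hence the image of $\beta$ is stable under $G_\Q$, and it descends to a nonzero abelian subvariety $B_0$ of $\Res_{L/\Q}B'$. Moreover $V_\ell B_0\cong V_\ell B\otimes_{\mathcal Z}F$, where $\sigma\in G_\Q$ acts as $\gamma\otimes\alpha(\gamma)^{-1}$ for any lift $\gamma\in\mathcal C$.

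If $\sigma\in I_w$ with $w\mid p$, we may take $\gamma\in\mathcal J_w$. By Step~3, $\sigma$ then acts trivially on $V_\ell B_0$ for $\ell\ne p$. So $B_0/\Q$ has good reduction everywhere, contradicting the theorem of Fontaine and Abrashkin.
\end{proof}

\section{Counting Fields: Proving Theorems~\ref{thm:main} and~\ref{thm:quad}}\label{sec:main}

\subsection{Fields without multiple fibers}

\thmmain*

\begin{proof}
Let $A/K$ be such a variety. Since $K$ is primitive, the moduli point $[A^*]$ generates either $\Q$ or $K$. In the first case $A^*_{\Qbar}$ is isomorphic to its conjugates, and Theorem~\ref{thm:virtual} gives a multiple fiber. So $K=\Q([A^*])$. By Theorem~\ref{thm:count}, applied in dimensions $8,16,\dots,8g$, there are at most $x^{1/2+o(1)}$ possibilities for $[A^*]$, and hence for $K$.

Now suppose that $\Delta_K$ is squarefree. Any subfield $F$ satisfies $\Delta_F^{[K:F]}\mid\Delta_K$, so $K$ is primitive. A multiple fiber at $p$ would give $v_p(\Delta_K)\ge n/2>1$, so there is none. The last assertion now follows from Theorem~\ref{thm:fields}(i).
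\end{proof}

\subsection{Sharpness}\label{subsec:sharp}

The following lower bound is unconditional.

\begin{proposition}\label{prop:sharp}
Let $n\ge7$ be prime. There are $\gg x^{1/2-2/(n-1)}$ fields of degree $n$ with $|\Delta_K|\le x$ which have no multiple fiber and admit an elliptic curve with good reduction everywhere.
\end{proposition}

\begin{proof}
For integers $c_0,\dots,c_{n-6}$ of absolute value at most $H$, put
\[
f(t):=(t^3-27)\big(t^{n-3}+t^{n-5}+c_{n-6}t^{n-6}+\dots+c_0\big)+1.
\]
As a polynomial in $t$ and the $c_i$ this is irreducible, being linear in $c_0$ with coprime coefficients. By Hilbert's irreducibility theorem~\cite[Ch.~13]{serre-mw}, $\gg H^{n-5}$ of its specializations are irreducible. Let $\theta$ be a root of one of these and $K:=\Q(\theta)$, so that $|\Delta_K|\ll H^{2n-2}$. The curve $y^2+\theta xy+y=x^3$ has discriminant $\theta^3-27$, which is a unit.

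A multiple fiber at $p$ would force $f\equiv(t-c)^n\pmod p$ for some $c$. Comparing the coefficients of $t^{n-1}$ and $t^{n-2}$ gives $nc\equiv0$ and $nc\cdot\frac{n-1}2c\equiv1$, which is absurd.

Finally, let $\omega$ be a primitive cube root of unity. The identity $(\theta-3)-(\theta-3\omega)=3(\omega-1)$ gives a solution of the $S$-unit equation in $K(\omega)$, where $S$ consists of the places above $3$ and $\infty$. By Evertse's theorem~\cite{evertse} that equation has $O_n(1)$ solutions. So each field arises $O_n(1)$ times, and we take $H\asymp x^{1/(2n-2)}$.
\end{proof}

\begin{remark}[Unbounded dimension]
A totally real field of odd degree $n\ge3$ has a quaternion algebra which is split at every finite place and at exactly one real place. The Jacobian of the associated Shimura curve of maximal level has good reduction everywhere~\cite{carayol}, and it is nonzero for all but finitely many fields~\cite{voight}. So Theorem~\ref{thm:main} would be false with no bound on the dimension.
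\end{remark}

\subsection{Quadratic fields}

Every quadratic field has multiple fibers. The next proposition locates them when the field carries an abelian scheme. The set $\mathcal D_g$ plays the role of the set of good $d$ in~\cite{mm}.

\begin{proposition}\label{prop:sparse}
Assume Vojta's conjecture. For each $g$ there is a set $\mathcal D_g$ of integers greater than $1$, with at most $x^{1/2+o(1)}$ elements up to $x$, which has the following property. If a quadratic field $K$ admits a nonzero abelian variety of dimension at most $g$ with good reduction everywhere, then some element of $\mathcal D_g$ divides $\Delta_K$.
\end{proposition}

\begin{proof}
We attach a divisor $d>1$ of $\Delta_K$ to each such $A/K$, and let $\mathcal D_g$ be the set of all these $d$. If $[A^*]$ generates $K$, we take $d:=|\Delta_K|$. By Theorem~\ref{thm:count}, at most $x^{1/2+o(1)}$ of these are at most $x$.

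Suppose instead that $[A^*]$ is rational. Choose a point $P$ above it in the fine moduli space, and a prime $p_0$ as in Theorem~\ref{thm:virtual}, both depending only on $[A^*]$. Let $d$ be the least common multiple of $p_0$ and the primes $p\ge5$ which ramify in $\Q(P)$. Since $\Q(P)\subset K(A^*[3])$, each of the latter primes ramifies in $K$, and has ramification indices at most $2$ in $\Q(P)$. Hence $d\mid\Delta_K$ and $\rd(P)\ll_g d^{1/2}$. By Theorem~\ref{thm:period}, at most $x^{1/2+o(1)}$ of the points $P$ give $d\le x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Let $A$ be the Weil restriction to $\Q$ of the curve~\eqref{eq:tate}. It is an abelian surface with good reduction away from $29$, and inertia at $29$ acts through its unique quotient of order $2$. So $A$ has good reduction everywhere over every quadratic field ramified at $29$. The quadratic fields ramified at $p$ have density $1/(p+1)$, which gives the lower bound.

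The quadratic fields unramified at all primes up to $t$ have density $\prod_{p\le t}(1+1/p)^{-1}\gg1/\log t$. If one of them admits a variety as in the theorem, then its discriminant is divisible by some $d\in\mathcal D_g$ with $d>t$. By summation by parts, the number of such fields with $|\Delta_K|\le x$ is at most
\[
\sum_{d\in\mathcal D_g,\ d>t}\frac{2x}{d}\ll_g xt^{-1/3}.
\]
Taking $t$ large shows that the upper density is less than $1$. Finally, if $K$ admits such a variety and $|\Delta_K|$ is prime, then $|\Delta_K|\in\mathcal D_g$.
\end{proof}

\section{Elliptic Curves: Proving Theorem~\ref{thm:elliptic}}\label{sec:elliptic}

\subsection{A criterion in odd degree}

Let $E/\Q$ have integral $j$-invariant. Inertia at $p$ acts on $V_\ell E$, for $\ell\ne p$, through a finite subgroup $\Phi_p$ of $\operatorname{SL}_2(\Q_\ell)$. Its order divides $24$, and the kernel of the action does not depend on $\ell$. For $p\ge5$ the group is cyclic of order $12/\gcd(12,v_p(\Delta_E))$, where $\Delta_E$ is the discriminant; see~\cite[\S5.6]{serre-72}.

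\begin{definition}
Let $\mathcal E$ be the set of elliptic curves over $\Q$ with integral $j$-invariant and $|\Phi_p|\in\{1,3\}$ for every $p$.
\end{definition}

The following is an analogue in odd degree of Setzer's criterion. It is purely local.

\begin{proposition}\label{prop:odd}
Let $K$ have odd degree $n$. No elliptic curve over $K$ with good reduction everywhere has complex multiplication. The field $K$ admits an elliptic curve with good reduction everywhere and rational $j$-invariant if and only if some $E\in\mathcal E$ has good reduction everywhere over $K$. In that case $3\mid n$.
\end{proposition}

\begin{proof}
Let $E'/K$ have good reduction everywhere. Suppose that it has complex multiplication by a field $k$ over $\Qbar$. The inertia groups of $K$ act trivially on Tate modules, and hence on endomorphisms, so $kK/K$ is unramified at all finite places. All ramification indices of $K$ above a prime dividing $\Delta_k$ are then even. This is impossible since $n$ is odd.

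Now let $j(E')$ be rational. It is an integer other than $0$ and $1728$, so $E'$ is a quadratic twist over $K$ of some $E_0/\Q$. Each $I_w\cap G_K$ therefore acts on $V_\ell E_0$ through $\{\pm1\}$. So the order of the image of $\Phi_p$ modulo $\pm1$ divides every ramification index above $p$, and hence divides $n$. Being odd, it is $1$ or $3$. Thus $\Phi_p\subset\{\pm1\}\times C_p$ with $|C_p|\in\{1,3\}$.

The projection $I_w\to\{\pm1\}$ is given by cubing, so it is invariant under the decomposition group. By Lemma~\ref{lem:char}, these projections are the restrictions of one character $G_\Q\to\{\pm1\}$. The twist $E$ of $E_0$ by this character lies in $\mathcal E$. Each $I_w\cap G_K$ acts on $V_\ell E$ through $\{\pm1\}\cap C_p$, which is trivial. So $E$ has good reduction everywhere over $K$. The converse is clear.

By Tate's theorem $E$ has a bad prime $p$. Every ramification index above $p$ is then divisible by $3$, so $3\mid n$.
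\end{proof}

\subsection{Cubic fields}

Let $\Omega$ be the product over all $p$ of the finite sets of cubic \'etale $\Q_p$-algebras. We give it the product measure $\mu:=\prod_p\mu_p$ from Theorem~\ref{thm:fields}(ii). For $E\in\mathcal E$, let $\Omega_E$ be the set of $(F_p)\in\Omega$ such that $E$ has good reduction over every factor of every $F_p$.

The set $\Omega_E$ imposes conditions only at the bad primes of $E$. At such a prime $F_p$ must be a totally ramified field. For $p\ne3$ this is also sufficient, because $I_w$ then has a unique quotient of order $3$. Put
\begin{equation}\label{eq:c3}
c_3:=\mu\Big(\bigcup_{E\in\mathcal E}\Omega_E\Big).
\end{equation}

\begin{proposition}\label{prop:cubic}
Unconditionally, the cubic fields which admit an elliptic curve with good reduction everywhere and rational $j$-invariant have density $c_3$, and $0.01<c_3<0.05$.
\end{proposition}

\begin{proof}
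By Proposition~\ref{prop:odd}, these are the fields for which $(K\otimes\Q_p)_p$ lies in some $\Omega_E$. The union over those $E$ whose bad primes are at most $t$ is defined by conditions at finitely many primes. So the corresponding set of fields has density equal to its measure. Any other $E$ requires total ramification at a prime greater than $t$. By Theorem~\ref{thm:fields}(ii), that event has measure and upper density $O(1/t)$. Letting $t\to\infty$ proves the first assertion.

For the lower bound we exhibit two curves. The first is
\[
y^2+xy=x^3+x^2-2x-7,
\]
with discriminant $-11^4$ and $j=-121$. It has good reduction everywhere over any cubic field totally ramified at $11$. Next, the curve
\[
y^2+2xy+2y=x^3-2x^2-4x
\]
has discriminant $2^47^2$ and $j=1792$. Over a totally ramified cubic extension of $\Q_2$ with uniformizer $\pi$, the substitution $(x,y)\mapsto(\pi^2x,\pi^3y)$ gives an integral equation with unit discriminant. Our second curve is its twist by $-7$. This is isomorphic to it over $\Q_2$, has good reduction outside $\{2,7\}$, and has $v_7(\Delta_E)=8$. So it has good reduction everywhere over any cubic field totally ramified at both $2$ and $7$. The two events are independent, with probabilities $1/133$ and $1/(7\cdot57)$. Hence
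\[
c_3\ge1-\frac{132}{133}\cdot\frac{398}{399}=\frac{531}{53067}>0.01.
\]

For the upper bound, suppose that $E\in\mathcal E$ has a single bad prime $p\le7$. Its conductor is $4$, $25$, $49$, or a divisor of $3^5$. The only such conductors which occur are $27$, $49$ and $243$, and all curves with these conductors have complex multiplication~\cite{cremona}. By Proposition~\ref{prop:odd}, a cubic field is therefore not counted if its set of totally ramified primes is empty or is one of $\{2\},\{3\},\{5\},\{7\}$. These fields have density
\[
\frac{\zeta(3)}{\zeta(2)}\Big(1+\frac16+\frac1{12}+\frac1{30}+\frac1{56}\Big)>0.95. \qedhere
\]
\end{proof}

\subsection{Arbitrary $j$-invariants}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
If $K$ is primitive and an elliptic curve over $K$ has $j\notin\Q$, then $K=\Q(j)$. By Theorem~\ref{thm:count} with $g=1$, at most $x^{1/2+o(1)}$ primitive fields of degree $n$ with $|\Delta_K|\le x$ admit a curve with good reduction everywhere and irrational $j$-invariant.

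For $n=2$ this gives (i), since Vojta's conjecture implies the $abc$-conjecture. For $n=3$ it combines with Proposition~\ref{prop:cubic} to give (ii). For $n$ prime to $6$ it combines with Proposition~\ref{prop:odd} and Theorem~\ref{thm:fields}(i) to give (iv).

For (iii), the curve $y^2+xy=x^3-x^2-2x-1$ has discriminant $-7^3$ and $j=-3375$. So it has good reduction everywhere over any quartic field totally ramified at $7$. In the other direction, Theorem~\ref{thm:main} shows that almost no quartic field of squarefree discriminant lies in $\mathcal F_4$. Both families have positive density by Theorem~\ref{thm:fields}(iii).
\end{proof}

\end{document}
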